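# Entanglement across an extended interface defect: saturation and exact growth rate after a quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a critical quantum Ising ring of $L$ spins whose couplings deviate from the critical value by $A/(2|n|)$ at distance $n$ from the interfaces between its two halves. The entanglement across such a marginal extended defect has so far been known from numerical fits and scaling arguments. We determine its leading behavior on the lattice, with proofs. The equilibrium entropy is bounded in $L$ for every $A\neq0$. For weak defects we obtain the full crossover from logarithmic growth to the saturation value $\gamma/(6|A|)$, with an explicit constant $\gamma\approx1.164$. After the defect is switched off, the entropy grows as $p(A)\ln t$, and we give $p(A)$ exactly for all $A\ne0$ as an integral over a Gamma-function phase.

## I. Introduction

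The entanglement entropy between the two halves of a critical ring grows as $\frac c3\ln L$, where $c$ is the central charge [1]. If the halves are prepared separately and joined at time zero, it grows as $\frac{2c}3\ln t$ [2]. Iglói, Szatmári and Lin [3] asked how these laws change in the Ising chain, where $c=1/2$, when a marginal defect sits at the interface. They studied localized and extended defects.

For a localized defect they found numerically that $c$ is replaced by the same effective central charge in both laws. This case has since been solved. Following work of Sakai and Satoh [4], Eisler and Peschel [5] obtained for a bond of strength $\Delta$

$$c_{\rm eff}(s)=\frac6{\pi^2}I(s),\qquad I(s)=\int_0^\infty h(s\operatorname{sech}v)\,dv,\qquad s=\frac{2\Delta}{1+\Delta^2}. \tag{1}$$

Here $h(s)$ is the binary entropy of the probabilities $(1\pm\sqrt{1-s^2})/2$, and $I(1)=\pi^2/12$. They also showed how this function enters after a quench [6].

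For an extended defect of Hilhorst–van Leeuwen type [7], the data of Ref. [3] indicated a saturated equilibrium entropy. It was fitted by $\frac c3\gamma/|A|+{\rm const}$ with $\gamma\simeq0.87$. After removal of the defect the entropy grew as $p(A)\ln t$, with measured prefactors interpolated by

$$p_{\rm fit}(A)=\left[1/9+|A|/6+A^2/4\right]^{1/2}. \tag{2}$$

Heuristic arguments accounted for the limits $p\to1/3$ and $p\simeq|A|/2$. Linear gradients [8] and random extended defects [9] have also been studied, but we know of no analytical determination of $\gamma$ or $p(A)$.

In this paper we determine both. We use the moment method of Landau and Widom [10], applied one length scale at a time. The equilibrium calculation uses resolvents in a way related to the analysis of differences of spectral projections [11]. The continuum operator in the quench problem is diagonalized by known properties of Hankel transforms [12].

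Section II defines the model and reduces the ring to a single interface. The equilibrium entropy is treated in Sec. III and the quench in Sec. IV, followed by a discussion. The technical estimates are proved in the Appendices.

## II. Model and method

### A. Extended defect

Let $L$ be a multiple of 4, and consider the ring

$$H=-\frac12\sum_{n=1}^LJ_n\sigma^x_n\sigma^x_{n+1}-\frac12\sum_{n=1}^L\sigma^z_n,\qquad J_{n+L/2}=J_n .$$

We assume that, with a fixed constant $c_0$, all $|J_n|\ge1/c_0$, $|J_0-1|\le c_0|A|$, and

$$\Big|J_n-1-\frac A{2|n|}\Big|\le c_0|A|\Big(\frac1{n^2}+\frac1L\Big),\qquad 0<|n|\le L/4. \tag{3}$$

This covers the shifted sine profile of Ref. [3], provided no coupling vanishes. We write $g=|A|/2$.

The system starts in the ground state of $H$, and for $t>0$ it evolves with all $J_n=1$. We denote by $\mathcal S(t)$ the entropy of the spins $1,\dots,L/2$, in natural logarithms.

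### B. Calculation of the entropy

The Jordan–Wigner transformation [13] gives $2L$ Majorana fermions. After a diagonal change of phases, their one-particle Hamiltonian is

$$(Tu)_j=b_{j-1}u_{j-1}+b_ju_{j+1},\qquad b_{2n}=J_n,\quad b_{2n+1}=1 .$$

Since $\prod_nJ_n>0$, the ground state is the vacuum of the antiperiodic problem. We put the boundary sign on a bond halfway between the interfaces. The correlation matrix is $G=\operatorname{sgn}T$.

Let $T_0$ and $G_0$ refer to the homogeneous chain, and let $\chi$ project on the subsystem. Put $U=e^{-itT_0}$ and $\chi_t=U^*\chi U$. The entropy is half the sum of the binary entropies of $(1\pm\nu)/2$, over the eigenvalues $\nu$ of $G$ compressed to the range of $\chi_t$ [13]. Since $G^2=1$, the numbers $\sqrt{1-\nu^2}$ are the singular values of $\chi_tG(1-\chi_t)$. Hence

$$\mathcal S(t)=\tfrac14\operatorname{Tr}h(|C_t|),\qquad C_t=i[G,\chi_t]. \tag{4}$$

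We write $\|\cdot\|_\beta$ for Schatten norms [14], $\langle x\rangle=\sqrt{1+x^2}$, and $\lesssim$ for inequality up to a constant independent of $L$, $t$ and the length scale considered.

**Moment principle.** Let $1\le\beta<2$, $\|C\|\le1$ and $N\to\infty$. Let $\Omega$ be a measure on $[0,1]$, which may depend on the parameters. Suppose that $\|C\|_\beta^\beta+\int s^\beta d\Omega\lesssim N$, and that

$$\operatorname{Tr}|C|^{2n}=\int s^{2n}d\Omega+o(N)\quad\text{for every } n\ge1.$$

Then $\operatorname{Tr}h(|C|)=\int h\,d\Omega+o(N)$.

Indeed, $h(s)/s^\beta$ is continuous and vanishes at $0$. By Weierstrass' theorem, for every $\epsilon>0$ there is an even polynomial $Q$ with $Q(0)=0$ and $|h-Q|\le\epsilon s^\beta$.

The hypotheses are unaffected if the singular values change by a sequence bounded in $\ell^1$. By Mirsky's inequality this includes perturbations of bounded trace norm.

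### C. Reduction to one interface

From now on $T$ denotes an infinite chain. Its couplings are those of the ring for $|n|\le L/4$, and $1+A/(2|n|)$ beyond. The projection $\chi$ is onto $j\ge1$. With $R(y)=(T-iy)^{-1}$ we have $G=\pi^{-1}\int R(y)\,dy$, integrated symmetrically over the real line. The next two lemmas are proved in Appendix A.

**Lemma 1.** Let $\varepsilon=\min(g,1/4)$ and $0<y\le1$. Uniformly for bounded $A$,

$$|u_j|^2\lesssim\min(1,y\langle j\rangle)^{2\varepsilon}\left(y\|u\|^2+\|Tu\|^2/y\right).$$

Equivalently, $\|R(\pm y)\delta_j\|^2\lesssim\min(1,y\langle j\rangle)^{2\varepsilon}/y$.

**Lemma 2.** Up to a sequence bounded in $\ell^1$, the singular values of $C_t$ on the ring are those of two copies of the following operator on the infinite chain.

(a) For $t=0$, uniformly for bounded $A$, the operator is $C^{\rm eq}=\frac i\pi\int_{1/L<|y|<1}[R(y),\chi]\,dy$.

(b) For fixed $A\neq0$, uniformly in $0\le t\le L/8$, it is $C_t=i[G,\chi_t]$. In this case $\|C_0\|_1\lesssim1$.

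## III. Equilibrium entropy

**Theorem 1.** For every fixed $A\ne0$, $\mathcal S(0)$ is bounded in $L$. As $A\to0$ and $L\to\infty$, at any relative rate,

$$\mathcal S(0)=\Big(\frac13+o(1)\Big)\int_0^{\ln L}c_{\rm eff}(\operatorname{sech}A\ell)\,d\ell. \tag{5}$$

Thus the length scale $e^\ell$ contributes as a localized defect of strength $\Delta=e^{A\ell}$. This is the running coupling identified in Ref. [3]. For $|A|\ln L\to\infty$, Eq. (5) gives $\mathcal S(0)\sim\gamma/(6|A|)$, where (Appendix D)

$$\gamma=\frac{12}{\pi^2}\left[\int_0^{\pi/2}\frac{\varphi\ln\sec\varphi}{\sin\varphi}\,d\varphi-\frac{7\zeta(3)}{16}\right]\approx1.164. \tag{6}$$

*Proof.* Boundedness follows from Lemma 2(b) and $h(s)\lesssim s$.

For Eq. (5), let $T_\pm$ be the half-chains $j\ge1$ and $j\le0$, with end vectors $\delta_+=\delta_1$ and $\delta_-=\delta_0$. For $y>0$ write

$$(T_\pm-iy)^{-1}\delta_\pm=u_y^\pm+iv_y^\pm,\qquad \mu_\pm(y)=\langle\delta_\pm,v_y^\pm\rangle .$$

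The real vectors $u^\pm_y$ and $v^\pm_y$ live on opposite sublattices. Appendix A shows that, for small $A$ and $0<y\le1$,

$$\mu_\pm(y)=y^{-A}e^{O(|A|+y)}. \tag{7}$$

Restoring the bond $J_0$ gives

$$\chi R(y)(1-\chi)=-w\,(u_y^++iv_y^+)(u_y^-+iv_y^-)^{\mathsf T},\qquad w=\frac{J_0}{1+J_0^2\mu_+\mu_-}.$$

Add the contributions of $y$ and $-y$. Up to a phase, the off-diagonal block of $C^{\rm eq}$ is then

$$X=\frac2\pi\int_{1/L}^1w\,\big(|u_y^+\rangle\langle u_y^-|-|v_y^+\rangle\langle v_y^-|\big)\,dy .$$

The two terms have orthogonal ranges and orthogonal initial spaces, so we treat them separately.

Put $y=e^{-\ell}$. The $v$ term is $-\Gamma_+\Gamma_-^*$, where $\Gamma_\pm f=\int_0^{\ln L}(2yw/\pi)^{1/2}v_y^\pm f(\ell)\,d\ell$. By the spectral theorem, $k_\pm=\Gamma_\pm^*\Gamma_\pm$ has the kernel

$$k_\pm(\ell,\ell')=\frac2\pi\sqrt{yy'ww'}\;\frac{y'\mu_\pm-y\mu_\pm'}{y'^2-y^2}, \tag{8}$$

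where primed quantities are evaluated at $y'=e^{-\ell'}$. For the $u$ term, $\mu_\pm$ and $\mu'_\pm$ are interchanged in the numerator, and the rest of the argument is the same.

Let $s(\ell)=\operatorname{sech}A\ell$. Equation (7) gives $w\mu_\pm=\frac12s(\ell)e^{O(|A|+y)}$. Therefore

$$|k_\pm(\ell,\ell')|\lesssim\sqrt{s(\ell)s(\ell')}\;e^{-|\ell-\ell'|/4}. \tag{9}$$

For $|\ell-\ell'|\ge1$ this follows from Eq. (8). For $|\ell-\ell'|<1$ it follows from Cauchy–Schwarz and $\|u_y^\pm\|^2+\|v_y^\pm\|^2=\mu_\pm/y$.

At fixed $\ell-\ell'\ne0$, as $A\to0$ and $\ell\to\infty$, Eqs. (7) and (8) also give

$$k_\pm(\ell,\ell')=s(\ell)\left[\frac1{2\pi\cosh\frac{\ell-\ell'}2}+o(1)\right]. \tag{10}$$

The limiting convolution kernel in brackets has Fourier transform $\operatorname{sech}\pi\xi$.

Set $N=\int_0^{\ln L}s(\ell)\,d\ell$, which tends to infinity. By Eq. (9), $\|\Gamma_+\Gamma_-^*\|_1\le(\operatorname{Tr}k_+\operatorname{Tr}k_-)^{1/2}\lesssim N$. The moment of order $2n$ of $|\Gamma_+\Gamma_-^*|$ is $\operatorname{Tr}(k_+k_-)^n$. In this $2n$-fold integral, fix one variable and apply dominated convergence to the others, using Eqs. (9) and (10). Bounded neighborhoods of the two endpoints contribute $O(1)$. Thus

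$$\operatorname{Tr}(k_+k_-)^n=\int_0^{\ln L}d\ell\int\frac{d\xi}{2\pi}\,[s(\ell)\operatorname{sech}\pi\xi]^{2n}+o(N).$$

The ring has eight such contributions: two sublattices, two off-diagonal blocks and two interfaces. The moment principle with $\beta=1$ and Eq. (4) give

$$\mathcal S(0)=\frac2{\pi^2}\int_0^{\ln L}I(s(\ell))\,d\ell+o(N).$$

Both this integral and $N$ are comparable to $\min(\ln L,1/|A|)$, so Eq. (5) follows. ∎

## IV. Time evolution after the quench

Define the phase

$$\theta_A(\xi)=2\operatorname{Im}\ln\frac{\Gamma\big(\frac{|A|+3+2i\xi}4\big)}{\Gamma\big(\frac{|A|+1+2i\xi}4\big)}=\int_0^\infty e^{-|A|\tau/2}\frac{\sin\xi\tau}{\tau\cosh(\tau/2)}\,d\tau. \tag{11}$$

**Theorem 2.** Fix $A\neq0$. As $t\to\infty$, uniformly in $L\ge8t$, we have $\mathcal S(t)=[p(A)+o(1)]\ln t$, where

$$\boxed{\;p(A)=\frac16+\frac1\pi\int_{-\infty}^\infty h\big(\cos\theta_A(\xi)\big)\,d\xi\;} \tag{12}$$

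The function $p$ is even and strictly increasing in $|A|$. Its limiting forms are

$$p(A)=\frac13+\frac{|A|}4+o(A),\qquad p(A)=\frac{|A|}2+\frac16+\frac1{12|A|}+O(|A|^{-3}), \tag{13}$$

for small and large $|A|$, respectively.

The properties of the integral are derived in Appendix D. Here we prove Eq. (12). By Lemma 2(b) we may work on the infinite chain, where

$$C_t=i[K,\chi_t]+U^*YU,\qquad K=G-G_0,\quad Y=i[G_0,\chi]. \tag{14}$$

### A. Decomposition into momentum shells

Write the momentum as $k=\mp\pi/2+q$ with $|q|\le\pi/2$. The energy of $T_0$ is $E=\pm2\sin q$, and the two signs label right and left movers.

For $m\ge0$, let $P_m$ project on $\pi2^{-m-2}<|q|\le\pi2^{-m-1}$. Put

$$P_m^M=\sum_{|n-m|\le M}P_n,\qquad N=\lfloor\log_2t\rfloor,\qquad P_>=\sum_{m>N}P_m .$$

These projections commute with $U$ and $G_0$. Appendix B proves the following estimates.

**Lemma 3.** Fix $A\ne0$ and $1<\beta<2$. There are $\delta,\eta>0$ such that

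$$\|\langle j/2^m\rangle^\delta KP_m\|_2\lesssim1,\qquad\|P_nKP_m\|_\beta\lesssim2^{-\eta|n-m|}. \tag{15}$$

Moreover, for $M\ge1$,

$$\|YP_m\|_1\lesssim1,\qquad\|(1-P_m^M)\chi P_m\|_1\lesssim2^{-M/2},\qquad\|(\chi_t-\chi)P_>\|_1\lesssim1. \tag{16}$$

In particular $\|KP_m\|_\beta\lesssim1$, and

$$K\chi_tP_m=KP_m^M\chi_tP_m+O(2^{-M/2}) \tag{17}$$

in trace norm. Taking $M=1$ and using Eq. (14), we obtain $\|C_tP_m\|_\beta\lesssim1$.

For the lowest momenta put $Z=\chi_t-\chi$. Then

$$C_tP_>=C_0P_>+i\big[GZP_>-ZP_>GP_>-Z(1-P_>)KP_>\big].$$

Lemmas 2(b) and 3 bound each term, so $\|C_tP_>\|_\beta\lesssim1$.

Since $x^{\beta/2}$ is concave, removing the blocks of $C_t^2$ between different shells can only increase $\operatorname{Tr}(C_t^2)^{\beta/2}$. We conclude that

$$\|C_t\|_\beta^\beta\lesssim\ln t,\qquad\operatorname{Tr}C_t^{2n}=\sum_{m=0}^N\|C_t^nP_m\|_2^2+O(1). \tag{18}$$

The terms of the sum are uniformly bounded.

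### B. Contribution of one shell

Consider any sequence of parameters with $r=2^m\to\infty$, $t/r\to\infty$ and $L\ge8t$. Embed the lattice isometrically in $L^2(\mathbb R;\mathbb C^2)$ by

$$(\widehat{W_ru})_\pm(\kappa)=r^{-1/2}\,\hat u(\mp\pi/2+\kappa/r),\qquad|\kappa|<\pi r/2,$$

extended by zero. We identify each lattice operator $O$ with $W_rOW_r^*$. Then $P_m$ and $P_m^M$ become fixed projections $P$ and $P^M$.

Let $\tau^{x,y,z}$ be Pauli matrices on $\mathbb C^2$, and let $\Theta=(1+\tau^z)/2$ project on right movers. Let $\Lambda$ be the generator of dilations. Finally, let

$$D=-i\tau^z\partial_x-\frac A{2|x|}\tau^y,$$

with the condition of boundedness on each side of $x=0$, as specified in Appendix C. That appendix proves the next lemma.

**Lemma 4.** Along every such sequence:

(a) $G\to\operatorname{sgn}D$, $G_0\to\tau^z\operatorname{sgn}\kappa$, $\chi\to1_{x>0}$ and $\chi_t\to\Theta$ strongly, while $U\to0$ weakly.

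(b) For every $M$, $KP^M$ and $YP^M$ converge in Hilbert–Schmidt norm.

(c) The operators $C_\infty=i[\operatorname{sgn}D,\Theta]$ and $Y_\infty=\lim Y$ satisfy

$$C_\infty^2=\cos^2\theta_A(\Lambda),\qquad Y_\infty^2=\operatorname{sech}^2\pi\Lambda .$$

A norm-convergent sequence of compact operators maps weakly null sequences to strongly null ones. Hence (a) and (b) imply that $U^*YU\to0$ and $UKU^*\to0$ strongly. Equation (14) now gives two strong limits:

$$C_t\to C_\infty,\qquad UC_tU^*\to Y_\infty. \tag{19}$$

The first describes the region of the defect. The second describes the two outgoing fronts.

Use (b) in Eq. (17), letting $M\to\infty$ after the scaling limit. This gives $i[K,\chi_t]P\to C_\infty P$ in Hilbert–Schmidt norm. In the same norm, therefore,

$$C_tP=C_\infty P+U^*Y_\infty PU+o(1).$$

Multiplying by $C_t^{n-1}$ and using Eq. (19), we get

$$C_t^nP=C_\infty^nP+U^*Y_\infty^nPU+o(1).$$

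The operators $C_\infty^nP$ and $Y_\infty^nP$ are fixed and Hilbert–Schmidt, and $U\to0$ weakly. So the two terms are asymptotically orthogonal.

In the variable $\ln|\kappa|$, a function of $\Lambda$ is a convolution, and $P$ selects four intervals of length $\ln2$. Hence

$$\|C_t^nP_m\|_2^2\to4\ln2\int\frac{d\xi}{2\pi}\left[\cos^{2n}\theta_A(\xi)+\operatorname{sech}^{2n}\pi\xi\right].$$

The sequence was arbitrary. The convergence is therefore uniform as $m$ and $N-m$ both become large, and we may sum it in Eq. (18). Since $\cos\theta_A(\xi)=O(1/|\xi|)$, the moment principle applies with $\beta>1$. Counting the two interfaces, we find

$$\frac{\mathcal S(t)}{\ln t}\to\frac1\pi\int\left[h(\cos\theta_A(\xi))+h(\operatorname{sech}\pi\xi)\right]d\xi .$$

The second term equals $2I(1)/\pi^2=1/6$. This proves Eq. (12). ∎

## V. Discussion

The two outgoing fronts of each interface account for the constant $1/6$ in Eq. (12). The integral counts entanglement between right and left movers on all scales between the lattice spacing and $t$. At large $|A|$ it reduces to the quasiparticle estimate $|A|/2$ of Refs. [3,8]. The symmetry $p(A)=p(-A)$, observed numerically, arises because the continuum operators for $A$ and $-A$ are conjugate under $\tau^z$.

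The earlier data provide an independent check. The interpolation (2) has the same value and slope at $A=0$ as Eq. (12), and the same first three terms at large $|A|$. It is nevertheless not exact, since its expansion continues with $-1/(36A^2)$, a term absent from Eq. (13).

In equilibrium, the fitted value $\gamma\simeq0.87$, obtained at finite $A$, is not the asymptotic constant. Equation (5) also identifies the finite-size scaling form: $\mathcal S(0)/\ln L$ becomes a function of $A\ln L$.

The proofs have two immediate extensions. For an open chain with one central defect, Lemma 2 gives one copy instead of two, so both asymptotic results are halved. For Rényi entropies of index $\alpha>1/2$, including the single-copy entanglement, one replaces $h$ by the binary Rényi entropy and takes $\beta<2\alpha$. The constant $1/6$ in Eq. (12) then becomes $(1+1/\alpha)/12$.

We have determined leading terms only. The additive constants and the revivals at $t>L/8$ are not obtained here.

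## Appendix A: Resolvent bounds and the finite ring

**Proof of Lemma 1.** Let $\psi$ solve $T\psi=0$ on the sublattice containing $j$. By Eq. (3), $|J_1\cdots J_n|$ is comparable to $n^{A/2}$, and likewise on the left. So $|\psi_i|$ grows as $\langle i\rangle^g$ in one direction and decays as $\langle i\rangle^{-g}$ in the other. In particular, $T$ has no zero eigenvalue.

After a reflection, assume that $\psi$ grows to the right. For either sign of $j$,

$$\rho_n:=|\psi_j/\psi_{j+2n}|^2\lesssim\min(1,\langle j\rangle/n)^{2g},\qquad n\ge0 .$$

Write $u_{j+2n}=\psi_{j+2n}f_n$. Then $(Tu)_{j+2n+1}=b_{j+2n}\psi_{j+2n}(f_n-f_{n+1})$. Telescoping $e^{-yn}f_n$ gives

$$|f_0|\le\sum_{n\ge0}e^{-yn}\big(|f_n-f_{n+1}|+y|f_n|\big).$$

By Cauchy–Schwarz,

$$|u_j|^2\lesssim\Big(2y\sum_{n\ge0}e^{-2yn}\rho_n\Big)\big(y\|u\|^2+\|Tu\|^2/y\big). \tag{A1}$$

The first factor is $\lesssim\min(1,y\langle j\rangle)^{2\varepsilon}$, because $\varepsilon\le g$ and $2\varepsilon<1$. The resolvent bound follows by duality. ∎

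**Proof of Eq. (7).** We have $1/\mu_+=\min\{y\|u\|^2+\|T_+u\|^2/y:\ u_1=1\}$. For $j=1$, $\rho_n=(J_1\cdots J_n)^2=(n+1)^Ae^{O(|A|)}$, and Eq. (A1) holds for $T_+$ with constant one. Combining this with the trial function $f_n=e^{-yn}$ gives

$$\Big(2y\sum_ne^{-2yn}\rho_n^{-1}\Big)^{-1}\le\mu_+\le2y\sum_ne^{-2yn}\rho_n .$$

Under the normalized weights $e^{-2yn}$, the mean of $[y(n+1)]^{\pm A}$ is $1+O(|A|)$, uniformly in $y\le1$ and $|A|\le1/2$. Also $2y\sum_ne^{-2yn}=e^{O(y)}$. Both bounds thus have the form (7). The left half-chain is treated identically. ∎

**Proof of Lemma 2.** Let $B$ be the box $-L/2<j\le L/2$. The ring consists of two such boxes. Define

$$f(E)=\frac E{\sqrt{E^2+L^{-2}}}=\frac1\pi\int_{|y|>1/L}\frac{\omega(y)\,dy}{E-iy},\qquad\omega(y)=\frac{|y|}{\sqrt{y^2-L^{-2}}}.$$

Then $|\operatorname{sgn}E-f(E)|\le(1+L^2E^2)^{-1}$.

*Replacing the sign function.* By Lemma 1, $(1+L^2T^2)^{-1}$ has bounded trace over $B$. Cutting a bond changes this operator by one of rank at most four and norm at most one. Its analogues for the isolated box and for the ring therefore have bounded trace. Consequently,

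$$\|G_{\rm ring}-f(T_{\rm ring})\|_1\lesssim1,\qquad\|(G-f(T))1_B\|_1\lesssim1. \tag{A2}$$

*Separating the interfaces.* We have $\chi_t-\chi=\int_0^te^{isT_0}\,i[T_0,\chi]\,e^{-isT_0}ds$. On the line, the propagator at distance $n$ is a Bessel function of order $n$ and argument $2s$, up to a phase. On the ring it is a sum of images. For $t\le L/8$, we may therefore truncate $\chi_t-\chi$ to distance $3L/8$ from each interface and use its infinite-chain form there. The trace-norm error is exponentially small in $L$.

After truncation, $\chi_t$ equals a constant $a\in\{0,1\}$ within distance $L/8$ of each edge of a box. Cut the bond at that edge, and call the new resolvent $R'$. Choose a cutoff $\phi$ supported in this neighborhood, equal to one on the bond and of slope $O(1/L)$. Then

$$R(1-\phi)-(1-\phi)R'=R[T,\phi]R'.$$

This operator and $[R',\phi]$ both have norm $O(L^{-1}y^{-2})$, so $(R-R')(1-\phi)$ does too. The difference $R-R'$ has rank at most two, and $\phi$ annihilates $\chi_t-a$. Hence

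$$\|[R-R',\chi_t]\|_1\lesssim L^{-1}y^{-2}.$$

The integral of this bound against $\omega$ is bounded. Cutting all edges thus reduces the ring commutator to two box commutators, and $i[f(T),\chi_t]$ to one, with bounded trace-norm errors. In the second box $\chi$ is replaced by $1-\chi$, which changes only a sign.

*Part (a).* The commutator $[R(y),\chi]$ has rank at most two, and its trace norm is $\lesssim\min(|y|^{-1},y^{-2})$. Since $\int_{1/L}^\infty(\omega-1)\,dy/y=\ln2$, we may remove the weight $\omega$ and then the region $|y|>1$.

*Part (b).* For $A\ne0$, Lemma 1 improves the bound to $|y|^{2\varepsilon-1}$ for $|y|\le1$, which is integrable. So $[G,\chi]$ and $[f(T),\chi]$ have bounded trace norms. By Eq. (A2), so does $[G-f(T),\chi_t-\chi]$. ∎

## Appendix B: Proof of Lemma 3

Define $\lambda>2$ by $1/\beta=1/2+1/\lambda$, and choose $1/\lambda<\delta<1/2$. Let $V=T-T_0$ and $e_k(j)=e^{ikj}$. Then $|(Ve_k)_j|\lesssim1/\langle j\rangle$. By the resolvent identity, $KP_m$ has the kernel determined by

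$$Ke_k=-\frac1\pi\int\frac{R(y)Ve_k}{E-iy}\,dy. \tag{B1}$$

Let $|y|\le1$ and $\phi_j=\langle yj\rangle^\delta$. If $|f_j|\lesssim\phi_j/\langle j\rangle$, Lemma 1 gives

$$\|R(y)f\|\le\sum_{|j|\le1/|y|}|f_j|\,\|R(y)\delta_j\|+\frac{\|1_{|j|>1/|y|}f\|}{|y|}\lesssim|y|^{-1/2}.$$

Here $\varepsilon>0$ controls the first term and $\delta<1/2$ the second.

For $u=R(y)Ve_k$ we use the commutator argument of Combes and Thomas [15]:

$$\phi u=R(y)\big(\phi Ve_k+[T,\phi]u\big),\qquad\|[T,\phi]\|\lesssim|y|.$$

The identity is justified by first truncating $\phi$ at a constant height. It gives $\|\phi u\|\lesssim|y|^{-1/2}$. For $|y|>1$, the same argument with $\phi_j=\langle j\rangle^\delta$ gives $\|\phi u\|\lesssim1/|y|$.

Let $k$ lie in shell $m$ and put $r=2^m$, so that $|E|$ is comparable to $1/r$. Equation (B1) yields

$$\|\langle j/r\rangle^\delta Ke_k\|\lesssim\int_0^\infty\frac{y^{-1/2}\,[1+(yr)^{-\delta}]}{y+1/r}\,dy\lesssim r^{1/2}.$$

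The shell has measure $O(1/r)$, which proves the first bound in Eq. (15).

Interpolation between the Hilbert–Schmidt and operator norms gives $\|f(k)\phi(j)\|_\lambda\lesssim\|f\|_{L^\lambda}\|\phi\|_{\ell^\lambda}$ [14]. Thus $\|P_n\langle j/2^m\rangle^{-\delta}\|_\lambda\lesssim2^{(m-n)/\lambda}$. Hölder's inequality proves the second bound in Eq. (15) for $n\ge m$, with $\eta=1/\lambda$. Taking adjoints covers $n<m$.

For Eq. (16), let $\mathcal I$ be a momentum interval. Expansion in its cosine basis and Cauchy–Schwarz give, for any kernel $F$,

$$\|F1_{\mathcal I}\|_1^2\lesssim\int_{\mathcal I}dk'\int dk\,\big(|F|^2+|\mathcal I|^2|\partial_{k'}F|^2\big). \tag{B2}$$

Off the diagonal, $\chi(k,k')=[2\pi(e^{i(k-k')}-1)]^{-1}$. Let $d$ denote the distance between $k$ and $k'$ on the circle.

- The kernel of $Y$ is $i(\operatorname{sgn}E-\operatorname{sgn}E')\chi(k,k')$. For $k'$ in shell $m$ it vanishes unless $d\gtrsim2^{-m}$, so Eq. (B2) is $O(1)$.
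- For $(1-P_m^M)\chi P_m$, either $d\gtrsim2^{M-m}$, or $k$ lies in a set of measure $O(2^{-m-M})$ on which $d\gtrsim2^{-m}$. Equation (B2) is then $O(2^{-M})$.
- The kernel of $\chi_t-\chi$ is $(e^{it(E-E')}-1)\chi(k,k')$. It is $O(\min(t,1/d))$, and its $k'$ derivative is $O(t\min(t,1/d))$. On the two intervals of $P_>$, whose lengths are of order $1/t$, Eq. (B2) is $O(1)$. ∎

## Appendix C: Proof of Lemma 4

**The continuum operator.** Take $A>0$ and $x>0$. In the eigenbasis of $\tau^x$,

$$D=-i\begin{pmatrix}0&\partial_x+g/x\\\partial_x-g/x&0\end{pmatrix},\qquad\tau^z=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Let $\mathcal F_\nu$ be the unitary Hankel transform, whose kernel is $\sqrt{kx}$ times the Bessel function of order $\nu$ at $kx$. By the Bessel recurrences, $\mathcal F_{g-1/2}\oplus\mathcal F_{g+1/2}$ transforms $D$ into $k\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. We use this to define the self-adjoint operator $D$. It has no zero eigenvalue, and

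$$\operatorname{sgn}D=\begin{pmatrix}0&-i\mathcal W^*\\i\mathcal W&0\end{pmatrix},\qquad\mathcal W=\mathcal F_{g+1/2}\mathcal F_{g-1/2}.$$

The Mellin transform of the Bessel function gives [12]

$$\mathcal F_\nu\,x^{-1/2+i\xi}=2^{i\xi}\frac{\Gamma(\frac{\nu+1+i\xi}2)}{\Gamma(\frac{\nu+1-i\xi}2)}\,k^{-1/2-i\xi}.$$

Therefore $\mathcal W=e^{-i\theta_A(\Lambda)}$, and

$$i[\operatorname{sgn}D,\Theta]=\tfrac12(\mathcal W+\mathcal W^*)\operatorname{diag}(1,-1).$$

Its square is $\cos^2\theta_A(\Lambda)$. Conjugation by $\tau^z$ covers $A<0$. Reflection combined with conjugation by $\tau^y$ covers $x<0$. This proves the first identity in (c).

**Part (a).** Let $\phi\in C_c^\infty(\mathbb R\setminus\{0\};\mathbb C^2)$. Up to a rapidly decreasing error,

$$(W_r^*\phi)_j=r^{-1/2}\left[(-i)^j\phi_+(j/r)+i^j\phi_-(j/r)\right].$$

This shows that $\chi\to1_{x>0}$. For $|j|$ of order $r$, Eq. (3) and $r/L\to0$ give $b_j-1=\frac A{2|j|}[1+(-1)^j]+o(1/r)$. Taylor expansion then yields

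$$\|\tfrac r2TW_r^*\phi-W_r^*D\phi\|\to0. \tag{C1}$$

Fix a real $y\ne0$, and put $u=(\frac r2T-iy)^{-1}W_r^*\phi$. Then $\|u\|\lesssim1$ and $\|Tu\|\lesssim1/r$. Lemma 1, applied at scale $1/r$, gives $|u_j|\lesssim r^{-1/2}$. Every weak limit $u_\infty$ of $W_ru$ is therefore bounded and square integrable. By Eq. (C1), it solves $(D-iy)u_\infty=\phi$ away from the origin.

The function $(D-iy)^{-1}\phi$ has the same properties. Its boundedness follows because the Hankel kernels are bounded and the transforms of $\phi$ decrease rapidly.

On either half-line, the homogeneous solution that is square integrable at infinity has components proportional to $\sqrt{|x|}K_{g\mp1/2}(|yx|)$, where $K_\nu$ is the modified Bessel function. One component diverges as $|x|^{-g}$ at the origin. Hence $u_\infty=(D-iy)^{-1}\phi$.

The resolvents thus converge weakly, and so do the spectral measures. Since $D$ has no zero eigenvalue, $G\to\operatorname{sgn}D$ weakly. The convergence is strong because the limit is unitary and $\|G\|\le1$. The limit of $G_0$ is immediate.

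The operator $U$ multiplies by $e^{\mp2it\sin(\kappa/r)}$. Since $t/r\to\infty$, integration by parts shows that $U\to0$ weakly.

Finally, the position operator evolves as $U^*jU=j\pm2t\cos q$. Take a right or left mover with smooth, compactly supported rescaled Fourier transform. On this state, $U^*jU\mp2t$ has norm $O(r+t/r^2)=o(t)$. Chebyshev's inequality gives $\chi_t\to\Theta$.

**Part (b).** By Eq. (15), $KP^M$ is approximated in Hilbert–Schmidt norm by

$$\big(P^{M'}1_{|j|\le ar}\big)KP^M,$$

uniformly along the sequence, for large $M'$ and $a$. The first factor has a Dirichlet kernel, which converges in $L^2$ to the corresponding sine kernel. The remaining factor and its adjoint converge strongly by (a). The product, and hence $KP^M$, converges in Hilbert–Schmidt norm.

The explicit kernel of $YP^M$ in Appendix B also converges in $L^2$. The limit $Y_\infty$ connects momenta of opposite sign and equal chirality, with kernel $\pm[\pi(|\kappa|+|\kappa'|)]^{-1}$. This is the Carleman kernel, whose Mellin symbol is $\operatorname{sech}\pi\xi$. That completes (b) and (c). ∎

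## Appendix D: Evaluation of the constants

**Saturation constant.** Equation (5) gives

$$\gamma=\frac{12}{\pi^2}\int_0^1\frac{I(s)\,ds}{s\sqrt{1-s^2}}.$$

Reference [5] shows that $I''(s)=-\ln s/(1-s^2)$, with $I(0)=I'(0)=0$. Exchanging the integrations gives

$$\frac{\pi^2\gamma}{12}=\int_0^1\frac{-\ln s}{1-s^2}\left[\arccos s-s\operatorname{arcosh}\frac1s\right]ds .$$

Substitute $s=\cos\varphi$ in the first term and $s=\sqrt{1-x^2}$ in the second. The second becomes

$$\frac14\int_0^1\left[\ln^2(1-x)-\ln^2(1+x)\right]\frac{dx}x=\frac{7\zeta(3)}{16},$$

which proves Eq. (6). With $\Psi$ the digamma function, the remaining integral equals

$$2\sum_{n\ge0}(-1)^n\frac{\Psi(\frac{2n+3}4)-\Psi(\frac12)}{(2n+1)^2}\approx1.4833 .$$

**Monotonicity of $p$.** The two forms in Eq. (11) agree by the integral representation of $\Psi(z+\frac12)-\Psi(z)$. The second shows that $\theta_A(\xi)$ is the average of $\theta_0(\xi+gx)$ over a standard Cauchy variable $x$.

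Since $\theta_0'=\pi\operatorname{sech}\pi\xi$, the sum $\theta_0(\xi+a)+\theta_0(\xi-a)$ decreases strictly with $a>0$ when $\xi>0$. So $\theta_A(\xi)\in(0,\pi/2)$ decreases with $|A|$, and $p$ increases.

**Small $A$.** We use

$$\partial_\theta h(\cos\theta)=-\cos\theta\operatorname{artanh}(\sin\theta),\qquad\cos\theta_0=\operatorname{sech}\pi\xi .$$

The second identity gives $p(0^+)=1/3$. For $g\le1$, both $\cos\theta_A$ and $\partial_g\theta_A$ are $O(1/\langle\xi\rangle)$, so we may differentiate under the integral. With $F(\tau)=\operatorname{sech}(\tau/2)=\int\cos\xi\tau\operatorname{sech}\pi\xi\,d\xi$, we obtain

$$\frac{dp}{d|A|}\Big|_{0^+}=\frac12\int_0^\infty d\tau\,F(\tau)\int\xi\sin\xi\tau\operatorname{sech}\pi\xi\,d\xi=-\frac12\int_0^\infty FF'\,d\tau=\frac14 .$$

**Large $A$.** Put $\xi=g\tan\varphi$. Stirling's series gives, uniformly for $|\varphi|<\pi/2$,

$$\theta_A=\varphi-\frac{\sin2\varphi\cos^2\varphi}{8g^2}+O\Big(\frac{\cos^4\varphi}{g^4}\Big).$$

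Integrations by parts over $(-\pi/2,\pi/2)$ give

$$\int h(\cos\varphi)\sec^2\varphi\,d\varphi=\pi,\qquad\int\sin2\varphi\cos\varphi\operatorname{artanh}(\sin\varphi)\,d\varphi=\frac\pi3 .$$

Taylor expansion in Eq. (12) then yields $p=\frac16+g+\frac1{24g}+O(g^{-3})$, as stated in Eq. (13).
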